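# All local multi-particle correlations after a quantum quench to the attractive one-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary state reached when an ideal Bose condensate evolves under the attractive Lieb-Liniger Hamiltonian. Among its local $K$-body correlations $g_K$ only $g_2$ has been known, through infinitely many coupled integral equations. We determine all $g_K$ at every interaction strength. Their generating function is a ratio of two determinants of an explicit matrix, whose finite truncations converge faster than exponentially. At infinite attraction $g_K$ is a finite sum over partitions of $K$ into distinct parts, and in particular $g_3=20$. We also prove the conjectured form of the bound-state distributions and obtain the group velocities of all bound states.

---

The attractive one-dimensional Bose gas has no thermodynamic limit in equilibrium, but it can be prepared in stable excited states. The super Tonks-Girardeau gas is an example without bound states [1], and states with multi-particle bound states have now been observed as well [2]. Piroli, Calabrese and Essler showed that a quench from an ideal condensate produces finite densities of bound states of every size [3,4]. They conjectured the exact distributions, supported them by series expansions and numerics, and expressed the pair correlation $g_2$ through an infinite set of integral equations. They left open the three-body correlation $g_3$, which sets the rate of atom losses.

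For repulsive interactions, $g_3$ and the higher $g_K$ are known in terms of integrals for arbitrary macro-states [5–7]. For attractive interactions, $g_3$ has been computed in the ground state [8], and numerically for four particles after the present quench [9]. To our knowledge, no correlation beyond $g_2$ is known at a finite density of bound states. In this letter we obtain all of them for the condensate quench, in a form that contains no integral equation.

We consider $N$ bosons on a ring of length $L$, with Hamiltonian [10]
$$H=-\sum_j\partial_{x_j}^2+2c\sum_{j<k}\delta(x_j-x_k),\qquad c=-\bar c<0. \tag{1}$$
The density is $D=N/L$ and the coupling is $\gamma=\bar c/D$. We set $\bar c=1$, so that $D=\tau\equiv1/\gamma$, and we write $B=4\tau$.

An $n$-particle bound state, or $n$-string, has rapidities $x+ir/2$ with $r=-n+1,-n+3,\dots,n-1$, up to deviations exponentially small in $L$ [11]. A macro-state is described by the densities $\rho_n(x)$ of string centers and $\rho^h_n(x)$ of holes. We define $\eta_n=\rho_n^h/\rho_n$, $\vartheta_n=1/(1+\eta_n)$ and $\rho^t_n=\rho_n+\rho_n^h$. The Bethe equations become
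$$\rho^t_n=\frac n{2\pi}-\sum_{m\ge1}a_{nm}*\rho_m, \tag{2}$$
where $*$ denotes convolution. The kernel $a_{nm}$ is the $\omega=0$ member of the family
$$\begin{aligned}a^\omega_{nm}&=(1-\delta_{nm})a^\omega_{|n-m|}+2a^\omega_{|n-m|+2}+\dots+2a^\omega_{n+m-2}+a^\omega_{n+m},\\ a^\omega_j(x)&=\frac{j\cos j\omega+2x\sin j\omega}{2\pi(x^2+j^2/4)}.\end{aligned} \tag{3}$$

*The quench and its saddle point.* The gas starts in the ground state at $c=0$. In the quench action method [12], local observables at late times are those of a representative eigenstate. In the present case it is fixed by [3,4]
$$\ln\eta_n=\ln\frac{x^2T^0_nT^0_{n-1}}{\tau^{2n}}+\sum_m a_{nm}*\ln(1+\eta_m^{-1}), \tag{4}$$
where $T_n^0(x)=\prod_{j=1}^n(x^2+j^2/4)$. Here $\tau$ enters as a fugacity, and we check below that it equals the density. Differentiating (4) and comparing with (2) gives $\rho_n=\frac{\tau}{4\pi}\partial_\tau\ln(1+\eta_n^{-1})$.

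We work in the framework of Refs. [3,4]. That is, we take as given the quench action method, the string hypothesis, and the usual replacement of sums over string centers by integrals. Our goal is
$$g_K=\frac{\langle\Psi^\dagger(0)^K\Psi(0)^K\rangle}{D^K},\qquad \Phi(X)=\sum_{K\ge0}\frac{g_K\,(\tau X)^K}{(K!)^2}, \tag{5}$$
where $\Psi$ is the Bose field.

*The stationary state and its local correlations.* The solution of (4) is, for all $n$,
$$\eta_n=\frac{x^2\,T_{n+1}T_{n-1}}{\tau^{2n}\,[x^2+(n+1)^2/4]},\qquad T_n=\sum_{k=0}^n\binom{2n+1-k}{k}\tau^k\,T^0_{n-k}. \tag{6}$$
For $n=1$ this is the expression conjectured in Ref. [4].

To state our result for the correlations, we introduce the polynomials
$$\begin{aligned}p_n&=\sum_{k=0}^{n}\binom{2n+1-k}{k}[(n-k)!]^2B^k,\\ d_n&=\sum_{k=0}^{n-1}\binom{2n+1-k}{k}(n-k-1)!\,(n-k+1)!\,B^k,\end{aligned} \tag{7}$$
and the ratios
$$\epsilon_n=\frac{B^n}{p_{n-1}},\qquad \alpha_n=\frac{d_n-nB^n}{(n+1)p_{n-1}},\qquad \beta_n=\frac{nB^n-B^2d_{n-2}}{(n-1)p_{n-1}}, \tag{8}$$
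with $\beta_1=0$. For $n,k\ge1$ let
$$\Gamma_{nk}(\omega)=\frac{\epsilon_k}{k}\left[\frac{\cos(n-k)\omega}{n-k}+\frac{\cos(n+k)\omega}{n+k}\right], \tag{9}$$
where the first fraction in the bracket is replaced by $1/n$ when $n=k$. Finally, let
$$M_{nk}(\omega)=\frac{\alpha_n\delta_{nk}+\beta_n\delta_{n,k+2}}{n}+\Gamma_{nk}+\Gamma_{n,k+2}. \tag{10}$$
Our main result is that, **for every $\gamma>0$,**
$$\boxed{\;\Phi(-4\sin^2\omega)=\frac{\det M(\omega)}{\det M(0)}\;} \tag{11}$$
The denominator never vanishes, and the right-hand side is an entire function of $X=-4\sin^2\omega$. Its Taylor coefficients give all the $g_K$.

If the $\Gamma_{nk}$ with $k>n_0$ are dropped, $M$ becomes block triangular and (11) reduces to a ratio of $n_0\times n_0$ determinants. At fixed $\gamma$ and real $\omega$ the error is $O(B^{n_0}/n_0!^2)$.

Each $g_K$ has a convergent expansion around $\gamma=\infty$. The truncation $n_0=5$ is exact through order $B^5$. Expanding it gives $g_1=1$, as it must, and
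$$\begin{aligned}g_2&=4-\frac{40}{3\gamma}+\frac{344}{3\gamma^2}-\frac{2656}{3\gamma^3}+O(\gamma^{-4}),\\ g_3&=20-\frac{48}{\gamma}+\frac{1272}{5\gamma^2}+O(\gamma^{-3}),\\ g_4&=128-\frac{4096}{15\gamma}+O(\gamma^{-2}).\end{aligned} \tag{12}$$
The first line reproduces all four terms found in Ref. [3] by a different method.

*Strong attraction and bound state content.* The limit $\gamma\to\infty$ can be taken for all $K$ at once:
$$g_K(\infty)=\sum_{\mathbf m}4^{K-\ell}\,\mathcal N_{\mathbf m}^2,\qquad \mathcal N_{\mathbf m}=\frac{K!}{\prod_i m_i!}\prod_{i<j}\frac{m_i-m_j}{m_i+m_j}. \tag{13}$$
The sum runs over the partitions $K=m_1+\dots+m_\ell$ with $m_1>\dots>m_\ell\ge1$. For $K=2,\dots,6$ it equals $4$, $20$, $128$, $1088$ and $11776$.

The integer $\mathcal N_{\mathbf m}$ counts shifted standard Young tableaux, and Schur's identity states that $\sum_{\mathbf m}2^{K-\ell}\mathcal N_{\mathbf m}^2=K!$ [13]. Since $1\le\ell\le\sqrt{2K}$, we find
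$$2^{K-\sqrt{2K}}\,K!\le g_K(\infty)\le2^{K-1}K!.$$
The bunching therefore exceeds the value $K!$ of a thermal ideal gas by a factor exponential in $K$.

It is natural to read the parts $m_i$ as bound states almost at rest, with equal parts forbidden by the exclusion principle for string centers. In this reading, $g_3=16+4$ consists of a trimer term and an atom-dimer term. Strings of distinct lengths at zero momentum also appear in the KPZ equation with flat initial data [14].

*Exact solution of the saddle point equations.* We now derive these results, starting from an elementary fact that will be used twice. With $\hat f(\xi)=\int e^{i\xi x}f(x)dx$, we have $\hat a_j^\omega=q^j$, where $q=\exp[-\mathrm{sgn}(\xi)(\xi/2-i\omega)]$. Let $\omega$ be real and $t_0=0$. Suppose that $\hat t_n$ grows at most polynomially with $n$, pointwise or in $L^2$, and that
$$(q+q^{-1})\hat t_n-\hat t_{n+1}-\hat t_{n-1}=\hat F_n. \tag{14}$$
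For $\xi\ne0$ the homogeneous solution $q^{-n}-q^n$ grows exponentially. Hence $\hat t_n$ is given by the Green function $(q^{|n-m|+1}-q^{n+m+1})/(1-q^2)$, and so
$$t_1=\sum_ma^\omega_m*F_m,\qquad t_{n+1}+t_{n-1}=\sum_ma^\omega_{nm}*F_m. \tag{15}$$

Let $A_n$ be the symmetric tridiagonal matrix with diagonal entries $j=-n,\dots,n$ and off-diagonal entries $\sqrt B$. Throughout we write $\nu=2ix$. The characteristic polynomial of $A_n$ is a Lommel polynomial [15],
$$P_n(\nu)=\det(\nu+A_n)=\sum_{k=0}^n(-B)^k\binom{2n+1-k}{k}\prod_{|j|\le n-k}(\nu+j), \tag{16}$$
so that $P_n=(-4)^n\nu\,T_n$. Its zeros are real, and (6) shows that $T_n>0$ for $-1\le\nu\le1$. Apart from a simple zero at the origin, they are therefore $\pm e_1,\dots,\pm e_n$ with $e_j>1$. Weyl's inequality gives $|e_j-j|\le2\sqrt B$.

We also need a deformation. Given a function $V$, add $\varepsilon V(\nu+j)$ to the diagonal entries of $\nu+A_n$ with $j\in J_n=\{-n+1,-n+3,\dots,n-1\}$. Call the determinant $\mathcal P_n(\nu)$, with $\mathcal P_{-1}=0$. For $n\ge1$,
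$$\mathcal P_n(\nu+1)\mathcal P_n(\nu-1)-\mathcal P_{n+1}(\nu)\mathcal P_{n-1}(\nu)=B^{2n}[\nu^2-(n+1)^2], \tag{17}$$
$$\frac{\mathcal P_n(\nu+1)}{\nu+n+1}+\frac{B^2\mathcal P_{n-2}(\nu-1)}{\nu+n-1}=[U(\nu+n)+\varepsilon V(\nu+n)]\,\mathcal P_{n-1}(\nu), \tag{18}$$
where $U(\mu)=\mu-2B\mu/(\mu^2-1)$. Eq. (17) is Euler's identity for four principal minors of one tridiagonal matrix. Its right-hand side involves only the first and last diagonal entries, which are not deformed. Eq. (18) follows by expanding along the last rows.

Relations of this type have been used for quenches in spin chains [16]. Their appearance here parallels the Bessel function solution of the repulsive quench [17].

At $\varepsilon=0$, Eq. (17) shows that the functions (6) obey
$$1+\eta_n^{-1}=\frac{P_n(\nu+1)P_n(\nu-1)}{P_{n+1}(\nu)P_{n-1}(\nu)}.$$
Take $t_n=\ln(T_n/T_n^0)$ and $F_n=\ln(1+\eta_n^{-1})$. Then
$$\hat t_n=\frac{2\pi}{|\xi|}\sum_{j=1}^n\left(e^{-j|\xi|/2}-e^{-e_j|\xi|/2}\right),$$
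which is $O(n)$. Because $e_j>1$, the function $t_n$ is analytic for $|\mathrm{Im}\,x|<1/2$, and (14) holds with $\omega=0$. The second equation in (15) is then exactly (4).

The slope of the first equation in (15) at $\xi=0^+$ gives $\sum_mm\int F_m=4\pi\tau$, so the density is indeed $\tau$. The $\rho_n$ are non-negative, because $T_n/\tau^n$ is non-increasing in $\tau$. The quench action is convex, so this stationary point is its minimum. This proves (6). We also note that $T_n\ge T_n^0$ implies $\int\vartheta_n\le\pi B^n/[2\,n!\,(n-1)!]$, which controls the sums over strings below.

*Local correlations in the presence of strings.* The next step is a counterpart, for strings, of the repulsive formula of Ref. [7]. That formula was obtained from the sinh-Gordon result of Negro and Smirnov [18], where a twisted kernel of the type (3) appears. We derive what we need in finite volume. For a Bethe state with rapidities $\lambda_j$, define
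$$\begin{aligned}(G_\omega)_{jk}&=\delta_{jk}\Big[L+\sum_l\varphi_0(\lambda_j-\lambda_l)\Big]-\varphi_\omega(\lambda_j-\lambda_k),\\ \varphi_\omega(u)&=\sum_{\sigma=\pm}\frac{i\sigma e^{2i\sigma\omega}}{u+i\sigma c}.\end{aligned} \tag{19}$$
Thus $G_0$ is the Gaudin matrix. Pozsgay showed that [6, Eq. (5.6)]
$$\frac{\langle\Psi^{\dagger K}\Psi^K\rangle}{(K!)^2}=\sum_{|I|=K}\ \prod_{\substack{j>k\\ j,k\in I}}\frac{\lambda_j-\lambda_k}{(\lambda_j-\lambda_k)^2+c^2}\ \frac{\det G^I}{\det G_0}. \tag{20}$$
Here $G^I$ is $G_0$ with the columns in $I\subset\{1,\dots,N\}$ replaced, in increasing order, by $1,\lambda_j,\dots,\lambda_j^{K-1}$. The derivation is algebraic and holds for either sign of $c$ [8]. We claim that (20) sums to
$$\Phi(X)=\frac{\det G_\omega}{\det G_0},\qquad X=\frac{4\sin^2\omega}{c}. \tag{21}$$

To see this, multiply both sides by $\det G_0$ and treat the square brackets in (19) as independent variables. Both sides are affine in each of them, and its coefficient is the same expression with one rapidity removed. It thus suffices to set all the brackets to zero.

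Now split each column of $\varphi$ into its two terms $\sigma=\pm$, and give the columns in $I$ the label $\sigma=0$. Every resulting determinant is of Cauchy-Vandermonde type. After removing the common factor $\prod_{j<k}u_{jk}^2/(u_{jk}^2+c^2)$, where $u_{jk}=\lambda_j-\lambda_k$, both sides take the form
$$Z_N=\sum_{\sigma\in\{+,0,-\}^N}\prod_j\zeta_{\sigma_j}\prod_{j<k}f_{\sigma_j\sigma_k}(u_{jk}). \tag{22}$$
The pair weights obey $f_{\sigma'\sigma}(u)=f_{\sigma\sigma'}(-u)$ and are
$$f_{\sigma\sigma}=1,\qquad f_{\pm0}=\frac{u\pm ic}{u},\qquad f_{+-}=\frac{(u+ic)(u-2ic)}{u(u-ic)}.$$
The left side of (21) has $\zeta_\pm=-1/c$ and $\zeta_0=X$. The right side has $\zeta_\pm=-e^{\pm2i\omega}/c$ and $\zeta_0=0$.

The function $Z_N$ is symmetric, so its simple poles at $u_{jk}=0$ cancel. As $\lambda_1\to\infty$ it tends to $(\zeta_++\zeta_0+\zeta_-)Z_{N-1}$. A pole at $\lambda_1=\lambda_2+ic$ arises only from $(\sigma_1,\sigma_2)=(+,-)$. At that point, with $v=u_{2l}$,
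$$f_{+\sigma}(v+ic)f_{-\sigma}(v)=\frac{(v+2ic)(v-ic)}{v(v+ic)}$$
for all three values of $\sigma$. The residue is therefore $\zeta_+\zeta_-Z_{N-2}$ times a function of the rapidities alone, and the other poles follow by symmetry. By induction, $Z_N$ depends on the $\zeta_\sigma$ only through $\zeta_++\zeta_0+\zeta_-$ and $\zeta_+\zeta_-$. These agree on the two sides, which proves (21).

Let $\Lambda=\mathrm{diag}(\lambda_j)$, and let $\mathbf 1$ be the vector of ones. From (19),
$$\partial_\omega G_\omega=(\partial_\omega X)\mathbf 1\mathbf 1^T-\frac2c[\Lambda,G_\omega].$$
The commutator drops out of $\mathrm{tr}\,G_\omega^{-1}\partial_\omega G_\omega$, so
$$\partial_X\ln\Phi=\mathbf 1^TG_\omega^{-1}\mathbf 1. \tag{23}$$

We now set $c=-1$ and insert strings, as is done for the norm of a Bethe state [19]. First apply the similarity transformation that multiplies the entry $(j,k)$ by $e^{-i\omega(r_j-r_k)}$. The entries linking neighbours in a string diverge as the deviations vanish. After the transformation their singular parts do not depend on $\omega$. Together with the singular parts of the diagonal, they form a weighted Laplacian along each string. In the limit, the inverse matrix thus acts only on vectors that are constant along each string. There it equals the inverse of the matrix obtained by summing the regular parts over each pair of strings.

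For an $n$-string $a$ and an $m$-string $b$, this sum is
$$2\pi\left[L\rho^t_n(x_a)\delta_{ab}+a^\omega_{nm}(x_a-x_b)\right].$$
Indeed, the pair $(r,r')$ contributes $2\pi a^\omega_{2+r-r'}$ after symmetrizing in $r-r'$, and $a^\omega_{-j}=-a^\omega_j$. The vector $\mathbf 1$ becomes $\sum_re^{\pm i\omega r}=\sin n\omega/\sin\omega\equiv[n]$. Taking the thermodynamic limit of (23) order by order in $\omega$, we obtain
$$h_n=[n]-\sum_ma^\omega_{nm}*(\vartheta_mh_m), \tag{24}$$
$$\partial_X\ln\Phi=\sum_n[n]\int\frac{dx}{2\pi}\,\vartheta_nh_n. \tag{25}$$

In Fourier space $\delta_{nm}+a_{nm}$ is the inverse of $\delta_{nm}-\delta_{|n-m|,1}/[2\cosh(\xi/2)]$, and is therefore positive. Since $\vartheta_n\le1$, the homogeneous version of (24) has no nonzero solution at $\omega=0$. The operator $\sqrt\vartheta\,a^\omega\sqrt\vartheta$ is Hilbert-Schmidt and analytic in $\omega$. Hence (24) has a unique solution for small $\omega$.

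*Exact solution of the integral equations.* This is the central step. We construct the solution of (24) from the first variation of $\mathcal P_n$,
$$\theta_n(\nu)=\partial_\varepsilon\ln\mathcal P_n\big|_{\varepsilon=0}=\sum_{j\in J_n}V(\nu+j)\,[(\nu+A_n)^{-1}]_{jj},\qquad\theta_0=0. \tag{26}$$
Linearizing (17) and (18) gives
$$\theta_n(\nu+1)+\theta_n(\nu-1)=(1-\vartheta_n)\,[\theta_{n+1}(\nu)+\theta_{n-1}(\nu)], \tag{27}$$
$$R_n\theta_n(\nu+1)-S_n\theta_{n-2}(\nu-1)=P_{n-1}(\nu)\,[V(\nu+n)+U(\nu+n)\theta_{n-1}(\nu)], \tag{28}$$
where
$$R_n=\frac{P_n(\nu+1)}{\nu+n+1},\qquad S_n=-\frac{B^2P_{n-2}(\nu-1)}{\nu+n-1}.$$
Eq. (27) is the functional form of (24), provided that every $\theta_n$ is analytic in the strip $|\mathrm{Re}\,\nu|\le1$. The obstacle is the zero eigenvalue of $A_n$, which produces a pole at $\nu=0$ for each $n$. We cancel all these poles by giving $V$ suitable poles at the integers.

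We first record the expansions at $\nu=0$ that follow from (16). Up to a common factor $(-1)^{n-1}p_{n-1}$ and terms of order $\nu^2$,
$$P_{n-1}\simeq\nu,\qquad R_n\simeq-\epsilon_n+\alpha_n\nu,\qquad S_n\simeq-\epsilon_n+\beta_n\nu\quad(n\ge2), \tag{29}$$
while $S_1=0$. This is the origin of the definitions (8). By (18), $\alpha_n-\beta_n=U(n)$ for $n\ge2$.

The coefficient of $B^k$ in $p_n/n!^2$ is at most $2^k/k!$, and $d_n\le2p_n$. It follows that
$$\epsilon_k\le\frac{B^k}{(k-1)!^2},\qquad\beta_n=O(n^{-3}),\qquad\frac{\alpha_n}{n}=1+O(n^{-2}).$$
So $M-1$ is trace class on the sequences with $\sum_ne^{-2an}|y_n|^2<\infty$, for any $a>|\mathrm{Im}\,\omega|$. Its determinant is entire, even and $\pi$-periodic in $\omega$, and hence entire in $X$. The bound on $\epsilon_k$ also gives the truncation error stated above.

Take $\omega$ small and real. We show at the end of this section that $M(\omega)$ is then invertible. With $y_0=y_{-1}=0$, define $y_n$, $s_n$ and $C$ by
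$$(My)_n=\sin n\omega,\qquad s_n=-\epsilon_n(y_n+y_{n-2}),\qquad C=2\sum_{k\ge1}\frac{s_k\cos k\omega}{k}, \tag{30}$$
and choose
$$V(\mu)=e^{i\omega\mu}(C-i\mu)+\sum_{k\ge1}s_k\left[\frac{e^{i\omega(\mu-k)}}{\mu-k}-\frac{e^{i\omega(\mu+k)}}{\mu+k}\right]. \tag{31}$$
The only possible singularities of $\theta_n$ in the strip are at $\nu=0,\pm1$. We treat the odd and even parts of $V$ separately.

The odd part of $V$ is entire. It contributes to $\theta_n$ an even function whose only possible singularity in the strip is a simple pole at $\nu=0$. An even function has no such pole.

The even part of $V$ is
$$V^e(\mu)=\mu\sin\omega\mu+C\cos\omega\mu+\sum_ks_k\left[\frac{\cos\omega(\mu-k)}{\mu-k}-\frac{\cos\omega(\mu+k)}{\mu+k}\right].$$
The choice of $C$ gives $V^e(0)=0$. Near a positive integer, $V^e(n+\nu)=s_n/\nu+w_n+O(\nu)$. Inserting $C$ and using (9), (10) and (30), we find
$$w_n=n\sin n\omega-n\sum_k\Gamma_{nk}(y_k+y_{k-2})=\alpha_ny_n+\beta_ny_{n-2}. \tag{32}$$

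Let $\theta^o_n$ be the odd function that $V^e$ generates through (26). We show by induction on $n$ that $\theta_n^o$ is regular at $0$ and that
$$\theta^o_n(1+\nu)=y_n+O(\nu^2). \tag{33}$$
Assume both statements for smaller indices. In (28) the term containing $\theta^o_{n-1}$ is then $O(\nu^2)$, and $\theta^o_{n-2}(\nu-1)=-y_{n-2}+O(\nu^2)$. By (29), Eq. (28) becomes
$$(-\epsilon_n+\alpha_n\nu)\,\theta_n^o(1+\nu)+(-\epsilon_n+\beta_n\nu)\,y_{n-2}=s_n+w_n\nu+O(\nu^2).$$
Together with (30) and (32), this gives (33).

For regularity at $0$, note first that $\theta^o_1=V^e/U$ is regular because $V^e(0)=0$. For $n\ge2$, use (27) with index $n-1$. Its left side is $O(\nu^2)$ by (33) and oddness. The factor $1-\vartheta_{n-1}$ has exactly a double zero, so $\theta_n^o$ is regular. This completes the induction, and all $\theta_n$ are analytic in the closed strip.

Next define $t_n$ by
$$\theta_n=e^{i\omega\nu}\,(-i[n]+t_n). \tag{34}$$
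In the strip, for $|\mathrm{Im}\,\nu|\ge2$, the resolvent identity gives $(\nu+j)[(\nu+A_n)^{-1}]_{jj}=1+O(1/|\nu|)$ uniformly in $n$ and $j$. Hence $t_n=O(n/|\nu|)$ there. On the boundary of the rectangle $|\mathrm{Re}\,\nu|\le1/2$, $|\mathrm{Im}\,\nu|\le2$, the resolvent has norm at most $2$. The maximum principle then gives $t_n=O(n^2)$ inside it. The $L^2$ norms of the $t_n$ on the real $x$ axis therefore grow at most polynomially.

Set
$$h_n=[n]+\frac{i}{2\cos\omega}(t_{n+1}+t_{n-1}).$$
Because $[n+1]+[n-1]=2\cos\omega\,[n]$, the Fourier transform of (27) is (14) with $F_n=2i\cos\omega\,\vartheta_nh_n$. The second equation in (15) says that $h_n$ solves (24).

The first equation in (15) evaluates (25). At large $x$ we have $a^\omega_m\simeq\sin(m\omega)/(\pi x)$, so $t_1\simeq2i\sin2\omega\,(\partial_X\ln\Phi)/x$. On the other hand, $\theta_1=V/U$ gives $t_1\simeq C/(2ix)$. Since $\partial_\omega X=-4\sin2\omega$, we conclude that
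$$\partial_\omega\ln\Phi=C. \tag{35}$$

It remains to recognise $C$. By (9), $\partial_\omega\Gamma_{nk}=-2(\epsilon_k/k)\sin n\omega\cos k\omega$, so $\partial_\omega M$ has rank one. Using (30),
$$\partial_\omega\ln\det M=-2\sum_k\frac{\epsilon_k}{k}\cos k\omega\,(y_k+y_{k-2})=C. \tag{36}$$
Eqs. (35) and (36), together with $\Phi(0)=1$, give (11).

Finally, suppose that $M(0)y=0$. Set $\omega=0$, and omit the term $-i\mu$ from (31) and the terms $[n]$ from (34) and $h_n$. The same steps produce a solution of the homogeneous version of (24), which must vanish. Then $t_1=0$, so $V=0$, all $s_k$ vanish, and $y=0$. Thus $\det M(0)\neq0$, and $M(\omega)$ is invertible for small $\omega$, as required.

*The limit of infinite attraction.* Let $B\to0$ with $z=Be^{2i\omega}\ne0$ fixed, so that $\tau X\to z/4$. In this limit $M(0)\to1$. The similar matrix $e^{-i\omega n}M_{nk}(\omega)e^{i\omega k}$ tends to
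$$\delta_{nk}+\frac{k\,z^k}{2\,k!^2\,(n+k)}.$$
Both limits hold in trace norm, uniformly on circles in $z$. This follows because the $k$th column of the $\Gamma$ terms has $\ell^2$ norm $O(|z|^k/(k-1)!^2)$.

Expanding in principal minors and using Cauchy's determinant, we obtain
$$\Phi\to\sum_{m_1>\dots>m_\ell\ge1}\ \prod_i\frac{z^{m_i}}{4\,m_i!^2}\prod_{i<j}\left(\frac{m_i-m_j}{m_i+m_j}\right)^2. \tag{37}$$
The coefficient of $z^K$ gives (13).

The bound on the coefficients of $p_n$ also makes (11) analytic in $B$ near $B=0$. Since the limit (37) exists, the coefficient of $X^K$ vanishes there to order $B^K$. Each $g_K$ is therefore analytic in $1/\gamma$ at $\gamma=\infty$, as claimed.

*Experimental signatures.* The rate of three-body recombination per unit length is proportional to $D^3g_3$. Eq. (12) shows that it does not diverge at strong attraction, despite the tightly bound trimers. Within the model (1), it tends to 20 times its value in the initial condensate. This agrees with the enhancement by a factor of about 20 found numerically for four particles [9].

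Ref. [3] also proposed to detect the bound states through their different light cones. The group velocity of an $n$-string is $b_n/(\pi\rho_n^t)$ [20], where
$$b_n=nx-\sum_ma_{nm}*(\vartheta_mb_m).$$
These are the equations that were solved numerically in Refs. [3,4] to find $g_2$. Our construction solves them too. Let $(M(0)y)_n=n$, define $s_n$ as in (30), and take
$$V(\mu)=\mu^2+2\sum_{k\ge1}s_k\left[\frac1k+\frac{k}{\mu^2-k^2}\right].$$
The induction leading to (33) is unchanged, and now $\theta_n=n\nu+O(1/\nu)$. Applying (15) to $t_n=\theta_n-n\nu$ gives
$$b_n(x)=\frac{\theta_{n+1}(2ix)+\theta_{n-1}(2ix)}{4i}. \tag{38}$$

*Conclusions.* We have determined every local correlation $g_K$ in the stationary state after a quench from a condensate to the attractive Bose gas, at arbitrary coupling. The infinite system of integral equations for the bound states reduces to one explicit matrix. This matrix yields the generating function (11), the strong-coupling values (13) and the velocities of all bound states. In particular, it gives the three-body correlation left open in Ref. [3].

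We have not extracted the asymptotics of (11) as $\gamma\to0$, where the required size of the matrix grows without bound. The limit $g_2\to2$ of Ref. [3] and simulations of classical modulational instability [21] suggest that $g_K\to K!$. It would be interesting to derive this limit and its quantum corrections from the determinant.
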